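\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsthm,amsmath,fullpage}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{obs}[thm]{Observation}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\bb}[1]{\mathbb{#1}}
\newcommand{\ang}[1]{\langle#1\rangle}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\wind}{wind}
\DeclareMathOperator{\SO}{SO}

\title{Vertex-transitive $4$-critical graphs of every degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A graph is $4$-critical if it is minimal, with respect to subgraphs, among the graphs that have no $3$-coloring.
We show that for every $r\ge 5$, there are infinitely many $4$-critical graphs of degree $r$ that are vertex-transitive, and even arc-transitive.
Thus vertex-transitive $4$-critical graphs exist in every degree $r\ge 3$. This extends the work of Dobrynin, Mel'nikov and Pyatkin (2004, 2007),
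who found them for even $r\le 16$, and gives a common strengthening of conjectures of Dirac (1960) and Erd\H{o}s (1989).
\end{abstract}

A graph is \emph{$k$-critical} if its chromatic number is $k$ and each of its proper subgraphs can be colored with $k-1$ colors.
It is \emph{vertex-transitive} if its automorphism group is transitive on the vertices, and \emph{arc-transitive} if the group is moreover transitive on the
\emph{arcs}, that is, on the ordered pairs of adjacent vertices. In the latter case, criticality can be tested on a single edge.

\begin{obs}\label{obs-oneedge}
An arc-transitive graph $G$ is $k$-critical if $G$ is not $(k-1)$-colorable and $G-e$ is $(k-1)$-colorable for some edge $e$.
\end{obs}

The $3$-critical graphs are the odd cycles, and so they all have degree two. On the other hand, Dirac~\cite{dirac} noticed that the complete join of two odd cycles is $6$-critical.
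For cycles of equal length, this gives vertex-transitive $6$-critical graphs of arbitrarily large degree. The situation for $4$-critical graphs is much less clear.
Even the fact that their minimum degree is unbounded was established only twenty years later, by Simonovits~\cite{simonovits} and Toft~\cite{toft}.
In 1960, Dirac conjectured that an $r$-connected $4$-critical graph exists for every $r\ge 3$, and in 1989, Erd\H{o}s~\cite{erdos} conjectured that an $r$-regular one does;
see~\cite{dmp04} for the history of both problems.

Regular $4$-critical graphs of degrees four, five and six were found by Gallai~\cite{gallai}, Jensen~\cite{jensen} and Pyatkin~\cite{pyatkin}, respectively.
Dobrynin, Mel'nikov and Pyatkin approached the two conjectures together, by looking for vertex-transitive examples. A computer search among circulants
(Cayley graphs of cyclic groups) led them to the following result.

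\begin{thm}[Dobrynin, Mel'nikov and Pyatkin~\cite{dmp04,dmp07}]\label{thm-dmp}
For $r\in\{6,8,10,12,14,16\}$, there exists an $r$-regular $r$-connected vertex-transitive $4$-critical graph.
\end{thm}

This leaves the problem of determining the degrees in which vertex-transitive $4$-critical graphs exist.
To our knowledge, no example of degree greater than $16$ has appeared. Our main result solves the problem, with a stronger kind of symmetry.

\begin{thm}\label{thm-main}
For all integers $r\ge 5$ and $L\ge 1$, there exist infinitely many $r$-regular arc-transitive $4$-critical graphs without odd cycles of length at most $L$.
\end{thm}

Arc-transitivity forces optimal connectivity, and the degrees three and four are covered by well-known graphs.
Hence Theorem~\ref{thm-dmp} extends to all possible degrees.

\begin{cor}\label{cor-all}
For every integer $r\ge 3$, there exists an $r$-regular $r$-connected vertex-transitive $4$-critical graph.
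\end{cor}

The graphs in Theorem~\ref{thm-main} are quadrangulations of non-orientable surfaces. Each face imposes a linear constraint on the color differences along its edges,
and modulo $4$, these constraints add up to a contradiction. This obstruction is due to Youngs~\cite{youngs} for the projective plane, and to Archdeacon et al.~\cite{archdeacon}
and Mohar and Seymour~\cite{mohar} in general. To obtain symmetric quadrangulations, we use two standard tools of the theory of regular maps:
reduction of a triangle group modulo a prime (see \v{S}ir\'a\v{n}~\cite{siran}), and the homology covers of Macbeath~\cite{macbeath}.

Two things remain to be done. The first is to choose the prime so that the obstruction is present. The second is to color the graph after one edge is deleted.
The usual coloring theorems for quadrangulations, such as that of Hutchinson~\cite{hutchinson}, assume that non-contractible cycles are long in terms of the genus, which fails for our graphs.
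Instead, we pass to a homology cover of large odd degree. This makes the constraints coming from long cycles harmless, at the price of creating one violated face constraint in each sheet.
We then cancel all of these violations but one.

We remark that the construction does not produce circulants. Whether $4$-critical circulants exist in every even degree is not decided here.

\section{Constraints on $3$-colorings}

Throughout, $r\ge 5$ is fixed. The hyperbolic plane $\bb{H}$ has a tiling by regular quadrilaterals with $r$ tiles at each vertex.
Let $X$ be the graph of this tiling, let $\ell$ be the length of its edges, and let $\Delta$ be the group of isometries of $\bb{H}$ preserving the tiling.
This group is discrete and acts transitively on the arcs and on the faces of $X$; see~\cite{ratcliffe} for background.

\begin{obs}\label{obs-four}
The graph $X$ is bipartite, and each of its $4$-cycles bounds a face.
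\end{obs}
\begin{proof}
The first claim holds since all faces have even length. For the subgraph drawn in the closed disc bounded by a $4$-cycle, Euler's formula gives $\sum_v(4-\deg v)=8$.
Each interior vertex contributes a negative amount, and each of the four boundary vertices at most $2$. Hence there are no interior vertices and no chords.
\end{proof}

Let $R\ge 4\ell$. A subgroup $N$ of $\Delta$ is \emph{$R$-wide} if it is normal, has finite index, and satisfies $\dist(x,gx)>R$ for all $x\in\bb{H}$ and $g\in N\setminus\{1\}$.
In this case $\bb{H}/N$ is a closed surface with fundamental group $N$, and $G_N=X/N$ is a finite simple connected $r$-regular graph drawn on it, with all faces bounded by $4$-cycles.
The action of $\Delta/N$ shows that $G_N$ is arc-transitive. Every cycle of length at most $R/\ell$ in $G_N$ lifts to a cycle in $X$, and in particular it is even.

A \emph{cochain} on a graph is a real function $\omega$ on its arcs such that $\omega(vu)=-\omega(uv)$. We identify the cochains on $G_N$ with the $N$-invariant cochains on $X$.
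For a walk $W$, let $|W|$ be its length and let $\omega(W)$ be the sum of $\omega$ over its arcs. For each face $F$ of $G_N$, we fix a direction of its boundary walk and write $\omega(F)$ for the sum along this walk.

Suppose that all values of $\omega$ are odd integers, and consider the residue of $\sum_F\omega(F)$ modulo $4$. It does not depend on the chosen directions, since each term is even.
Nor does it depend on $\omega$: every edge is incident with two faces, and so changing its value by $2$ changes the sum by $0$ or $\pm4$. We say that $G_N$ is \emph{odd} if this residue is $2$.
The following is the obstruction from~\cite{youngs,archdeacon,mohar}.

\begin{obs}\label{obs-odd}
Let $N'\subseteq N$ be $R$-wide subgroups such that the index $[N:N']$ is odd. If $G_N$ is odd, then $G_{N'}$ is not $3$-colorable.
\end{obs}
\begin{proof}
Each face of $G_N$ has $[N:N']$ lifts to $G_{N'}$, and thus $G_{N'}$ is odd as well. Given a proper coloring $f$ of $G_{N'}$ by elements of $\bb{Z}_3$, let $\omega(uv)\in\{1,-1\}$
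be congruent to $f(v)-f(u)$. For every face $F$, the number $\omega(F)\in\{0,\pm2,\pm4\}$ is divisible by $3$. Hence $\sum_F\omega(F)=0$, a contradiction.
\end{proof}

To construct colorings, we use a variant of the criterion of Minty~\cite{minty}.

\begin{lem}\label{lem-minty}
A finite graph $H$ is $3$-colorable if it has a cochain $\xi$ such that
\begin{itemize}
\item[(a)] $\xi(W)+|W|$ is an even integer for every closed walk $W$, and
\item[(b)] $|\xi(C)|\le |C|/3$ for every cycle $C$.
\end{itemize}
\end{lem}
\begin{proof}
We can assume that $H$ is connected. Give each arc $uv$ the weight $\tfrac13-\xi(uv)$. By (b), no closed walk has negative weight.
Let $h(v)$ be the minimum weight of a walk from a fixed vertex to $v$. The cochain $\eta(uv)=\xi(uv)+h(v)-h(u)$ is at most $\tfrac13$ on every arc, and thus $|\eta|\le\tfrac13$.
It agrees with $\xi$ on closed walks. By (a), there is a function $f:V(H)\to\bb{R}/2\bb{Z}$ with $f(v)-f(u)=1+\eta(uv)$ for every arc $uv$.
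The images of adjacent vertices are at distance at least $\tfrac23$, and so a partition of $\bb{R}/2\bb{Z}$ into three half-open intervals of length $\tfrac23$ gives a $3$-coloring.
\end{proof}

\section{Symmetric odd quadrangulations}

Let $\sigma=4\cos^2(\pi/r)$ and $\delta=\sigma(2-\sigma)$, and note that $\delta<0$ since $r\ge5$. Both numbers are algebraic integers in the real field $\bb{K}=\bb{Q}(\cos(2\pi/r))$.
By a \emph{prime} of $\bb{K}$ we mean a non-zero prime ideal of its ring of integers. We need the following case of the Chebotarev density theorem (see~\cite{neukirch}):
if $y,y_1,\ldots,y_n$ are non-zero integers of $\bb{K}$ and no product of $y$ with a subset of $y_1,\ldots,y_n$ is a square in $\bb{K}$, then modulo infinitely many primes of $\bb{K}$,
all of $y_1,\ldots,y_n$ are non-zero squares and $y$ is a non-square.

\begin{lem}\label{lem-primes}
Modulo infinitely many primes of $\bb{K}$, the number $\delta$ is a non-zero square and one of the following holds:
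\begin{itemize}
\item[(i)] $2\sigma$ is a non-square; or
\item[(ii)] $2$ is a non-zero square, and $2\sigma=s^2$ for some $s$ such that $2+s$ and $2-s$ are non-squares.
\end{itemize}
\end{lem}
\begin{proof}
If $2\sigma$ is not a square in $\bb{K}$, then since $2\sigma\delta<0$, the density theorem gives (i). Hence, suppose that $s=\sqrt{2\sigma}=2\sqrt2\cos(\pi/r)$ belongs to $\bb{K}$.

If $8$ divides $r$, then $\sqrt2\in\bb{K}$, and thus $\cos(\pi/r)\in\bb{K}$. This is impossible, as for even $r$ the degree of $\cos(\pi/r)$ over $\bb{Q}$ is twice that of $\bb{K}$.
If $4$ does not divide $r$, then $\sqrt2\notin\bb{Q}(e^{\pi i/r})$, although this field contains $s$ and $\cos(\pi/r)$. Therefore $r\equiv4\pmod 8$, and $r\ge 12$.

Let $\theta=e^{2\pi i/r}$, and let $\nu$ be a valuation of $\bb{Q}(\theta)$ with $\nu(2)=1$. The ramification index of $2$ in this field is two, and so $\nu$ is an integer on every non-zero square.
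Since $-\theta$ is a root of unity of order $r$ and $r$ is not a prime power, $1+\theta$ is a unit, and so is $\sigma=\theta^{-1}(1+\theta)^2$. Thus $\nu(s)=\tfrac12$ and $\nu(2+s)=\tfrac12$.
It follows that neither $2+s$ nor $2(2+s)$ is a square in $\bb{K}$, while their products with $\delta$ are negative.
Hence, modulo infinitely many primes, $2$ and $\delta$ are non-zero squares and $2+s$ is a non-square. As $s^2(2+s)(2-s)=4\delta$, the number $2-s$ is then a non-square as well.
\end{proof}

\begin{lem}\label{lem-base}
For every $R\ge4\ell$, there exists an $R$-wide subgroup $N$ such that $G_N$ is odd and the surface $\bb{H}/N$ is non-orientable.
\end{lem}
\begin{proof}
Fix a face $F_0$ of $X$, an edge $e_0$ of $F_0$, and an end $v_0$ of $e_0$. Let $a$, $b$ and $c$ be the reflections in the perpendicular bisector $\Lambda$ of $e_0$,
in the diagonal of $F_0$ through $v_0$, and in the line containing $e_0$, respectively. They generate $\Delta$.
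The mirrors of $c$ and $bab$ are perpendicular to $\Lambda$, and $t=c\cdot bab$ is the translation along $\Lambda$ by one tile. Let $\Delta_0=\ang{a,c,t}$.

We use the hyperboloid model of $\bb{H}$ given by the quadratic form $Q(x)=x_1^2+x_2^2+\delta x_3^2$. The vectors $(1,0,0)$, $(-1,1,0)$ and $(0,-\sigma,1)$ have $Q$-values $1$, $2$ and $2\sigma$.
After normalization, the products of consecutive ones are $-\cos(\pi/4)$ and $-\cos(\pi/r)$, and the first is orthogonal to the last.
Hence we can take $a$, $b$ and $c$ to be the reflections along these vectors. Their matrices have entries in $\bb{Z}[\sigma]$, and
$$a=\begin{pmatrix}-1&0&0\\0&1&0\\0&0&1\end{pmatrix},\qquad t=\begin{pmatrix}1&0&0\\0&\sigma-1&\delta\\0&-1&\sigma-1\end{pmatrix}.$$
Take a prime from Lemma~\ref{lem-primes} whose residue field has odd order $q$. Let $\psi(g)$ be the reduction of the matrix $\det(g)g$ modulo this prime.
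This defines a homomorphism $\psi:\Delta\to\SO_3(q)$; let $N$ be its kernel.

Only finitely many elements $g\in\Delta\setminus\{1\}$ move some point of $F_0$ by at most $R$. For each of them $\det(g)g$ is not the identity matrix $I$, because $-I\notin\Delta$.
We can therefore choose the prime so that none of them belongs to $N$. Since $N$ is normal and $\Delta$ is transitive on faces, $N$ is $R$-wide. We claim that
\begin{equation}\label{eq-sylow}
\psi(a)\in\ang{\psi(t)},\qquad\text{and the index $[\psi(\Delta):\psi(\Delta_0)]$ is odd.}
\end{equation}
The facts on orthogonal groups used to show this can be found in~\cite{taylor}. The group $\SO_3(q)$ has order $q(q^2-1)$. Let $T$ be its subgroup fixing $(1,0,0)$.
As $\delta$ is a non-zero square, $T$ is cyclic, and its order is the one of the numbers $q-1$ and $q+1$ that is divisible by $4$.
Thus $|\SO_3(q)|/(2|T|)$ is odd. We have $\psi(t)\in T$, and $\psi(a)$ is the unique involution of $T$.
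Moreover, $\psi(c)$ negates $(1,0,0)$, and so $\psi(\Delta_0)\cap T$ has index two in $\psi(\Delta_0)$.
For $u\in T$, let $\tr u$ denote the trace of its lower right $2\times 2$ block. Then $\tr(u^2)+2=(\tr u)^2$, and $\tr\psi(t)+2=2\sigma$.

In case (i) of Lemma~\ref{lem-primes}, it follows that $\psi(t)$ is not a square in $T$. Hence $\ang{\psi(t)}$ has odd index in $T$, which implies (\ref{eq-sylow}).
In case (ii), $\psi(t)$ is not a fourth power in $T$, since $\psi(t)=u^4$ would give $\tr(u^2)=\pm s$ and $2\pm s=(\tr u)^2$.
Hence the index of $\ang{\psi(t)}$ in $T$ is not divisible by $4$. Consequently, $\ang{\psi(t)}$ contains $\psi(a)$, and the index of $\psi(\Delta_0)$ in $\SO_3(q)$ is not divisible by $4$.
The reductions of $a$, $b$, $c$ and $-I$ have spinor norms $1$, $2$, $2\sigma$ and $\delta$, which are all squares in this case.
Thus $\psi(\Delta)$ lies in the kernel of the spinor norm, a subgroup of index two in $\SO_3(q)$. This finishes the proof of (\ref{eq-sylow}).

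By (\ref{eq-sylow}), the group $N$ contains an element of the form $t^ja$. This element reverses orientation, and so $\bb{H}/N$ is non-orientable.

It remains to show that $G_N$ is odd. A \emph{ladder} of $X$ or of $G_N$ is a class of the smallest equivalence relation on edges in which opposite sides of each face are equivalent.
The ladder of $X$ containing $e_0$ consists of the edges $e_i=t^ie_0$ for $i\in\bb{Z}$. Since the stabilizer of $e_0$ is $\ang{a,c}$, the stabilizer of this ladder is $\Delta_0$.
Hence the number of ladders of $G_N$ is $[\psi(\Delta):\psi(\Delta_0)]$, which is odd, and $\Delta/N$ permutes them transitively.

The element $a$ and all elements of $\Delta_0\setminus\ang{a,t}$ have fixed points, and thus they do not belong to $N$. Therefore $N\cap\Delta_0$ is a cyclic subgroup of $\ang{t}\times\ang{a}$.
As it contains $t^ja$, it is generated by $t^na$ for some $n\ge1$. Direct all edges $e_i$ away from the same side of $\Lambda$.
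Their ladder in $G_N$ consists of the distinct images of $e_0,\ldots,e_{n-1}$, and the image of $e_n$ is the reverse of the image of $e_0$.
Set $\omega(e_0)=\cdots=\omega(e_{n-1})=1$, so that $\omega(e_n)=-1$. For $0\le i<n$, the opposite sides $e_i$ and $e_{i+1}$ contribute $\pm(\omega(e_i)-\omega(e_{i+1}))$ to the sum along their common face.
Hence the whole ladder contributes $\pm2$ to $\sum_F\omega(F)$. Defining $\omega$ in this way on each of the ladders, we get $\sum_F\omega(F)\equiv2\pmod4$.
\end{proof}

\section{Proofs}

The cancellation of violated constraints is described by the following identity in a group ring. What matters is that the coefficients are bounded independently of $k$,
and that $z_2,\ldots,z_k$ are supported on different levels.

\begin{lem}\label{lem-ring}
Let $k$, $d$ and $m$ be positive integers such that $d$ is even, $m$ is odd and $kd<m$. Let $M$ be the direct product of cyclic groups $\ang{x_1},\ldots,\ang{x_k}$ of order $m$.
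There exist $z_1,\ldots,z_k\in\bb{Z}[M]$ such that
$$\sum_{j=1}^k(1+x_j)z_j=2x_1^{(k-1)d},$$
every element of $M$ has coefficient $\pm1$ or $\pm3$ in $z_1$, and for $j\ge2$, every element that appears in $z_j$ has coefficient $-2$ and contains $x_1$ with exponent $(j-1)d$.
\end{lem}
\begin{proof}
Let $S_j=\sum_{i=0}^{m-1}x_j^i$, $A_j=\sum_{i=0}^{m-1}(-x_j)^i$ and $B=\sum_{i=0}^{d-1}(-x_1)^i$. Then $(1+x_j)S_j=2S_j$, $(1+x_j)A_j=2$ and $(1+x_1)B=1-x_1^d$. Define
\begin{align*}
z_1&=A_1S_2\cdots S_k-2\sum_{j=2}^kx_1^{(j-2)d}BS_j\cdots S_k,\\
z_j&=x_1^{(j-1)d}(A_j-S_j)S_{j+1}\cdots S_k\qquad\text{for $2\le j\le k$.}
\end{align*}
The terms of the sum over $j$ involve disjoint sets of exponents of $x_1$, and the claims about coefficients follow.
Let $U_j=x_1^{(j-1)d}S_{j+1}\cdots S_k$. The term $A_1S_2\cdots S_k$ contributes $2U_1$ to the left-hand side of the identity.
For $j\ge2$, the $j$-th term of the sum in $z_1$ contributes $2x_1^dU_{j-1}-2U_{j-1}$, and $z_j$ contributes $2U_j-2x_1^dU_{j-1}$. The total is $2U_k=2x_1^{(k-1)d}$.
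\end{proof}

For a group $N$ and a prime number $m$, let $N(m)$ be the subgroup generated by all commutators and $m$-th powers in $N$. This subgroup is characteristic.
Hence if $N$ is $R$-wide, then so is $N(m)$, and $N/N(m)$ is a finite vector space over $\bb{Z}_m$.
Let $\varrho=200\ell$, and let $K$ be the maximum number of edges of $X$ contained in a disc of radius $2\varrho$; all discs are closed. Note that $\varrho$ and $K$ depend only on $r$.

\begin{lem}\label{lem-color}
Let $R\ge800(K+1)\ell$, and let $N$ be an $R$-wide subgroup such that $G_N$ is odd and $\bb{H}/N$ is non-orientable.
For every sufficiently large prime number $m$, the graph $G_{N(m)}$ has an edge $e$ such that $G_{N(m)}-e$ is $3$-colorable.
\end{lem}
\begin{proof}
We are going to construct a cochain satisfying the assumptions of Lemma~\ref{lem-minty}.

\smallskip\noindent\emph{Generators.}
Choose a point $p\in\bb{H}$ that lies on no line through two vertices of $X$, and such that no segment $[p,gp]$ with $g\in N\setminus\{1\}$ contains a vertex of $X$.
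Almost every point has these properties. Indeed, collinearity of $p$, $gp$ and a vertex $v$ is a quadratic equation in $p$, and if it held identically, then $g$ would preserve every line through $v$ and fix $v$.

Call $g\in N\setminus\{1\}$ \emph{short} if no point of the orbit $Np$ is closer to the midpoint of $[p,gp]$ than $p$ is.
If $hp$ is such a closer point, then both $h$ and $h^{-1}g$ move $p$ less than $g$ does. By induction, the short elements generate $N$.

For a short element $g$, each half of $[p,gp]$ projects to a shortest path in $\bb{H}/N$. Suppose that $x$ and $x'$ lie in the same half, and that $hx$ and $h'x'$ lie in a disc of radius $\varrho$ for some $h,h'\in N$.
Then $\dist(x,x')\le2\varrho$, and so $\dist(hx,h'x)\le4\varrho\le R$ and $h=h'$. Therefore,
\begin{equation}\label{eq-two}
\text{each disc of radius $\varrho$ meets $h[p,gp]$ for at most two elements $h\in N$.}
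\end{equation}

Take a finite generating set of $N$ consisting of short elements. One of them, say $g_0$, reverses orientation; replace each generator $g$ that preserves orientation by $gg_0$.
We obtain a finite generating set $Y$ of orientation-reversing elements. For each $g\in Y$, we have a path $\gamma_g$ from $p$ to $gp$ formed by at most two segments,
each of which is an $N$-translate of the segment of a short element.
Let $E$ be the finite set of elements $h\in N$ such that $\dist(\gamma_g,h\gamma_{g'})\le2\varrho$ for some $g,g'\in Y$.

The Euler characteristic of $\bb{H}/N$ is $(1-r/4)|V(G_N)|<0$, and thus there is a non-zero homomorphism $\phi:N\to\bb{Z}$. Fix $g_1\in Y$ with $\phi(g_1)\ne0$.

\smallskip\noindent\emph{Cochains on $G_N$.}
By a \emph{polygon} we mean a curve formed by segments between vertices of $X$; every walk in $X$ is a polygon.
For a polygon $W$ and a path $\gamma=h\gamma_g$ with $h\in N$ and $g\in Y$, let $W\cdot\gamma$ be their algebraic intersection number, which is well defined by the choice of $p$.
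We fix its sign so that if $W$ is closed and $\gamma$ leads from $x$ to $y$, then $W\cdot\gamma=\wind(W,x)-\wind(W,y)$, where $\wind$ denotes the winding number.
Let $\sgn(h)$ be $1$ if $h$ preserves orientation and $-1$ otherwise, so that $(hW)\cdot(h\gamma)=\sgn(h)\,W\cdot\gamma$. The formula
$$\kappa(W)=\sum_{h\in N}\sgn(h)\;W\cdot h\gamma_{g_1}$$
has finitely many non-zero terms and defines an $N$-invariant integer cochain on $X$. Since $\sgn(g_1)=-1$, for closed $W$ we have $\kappa(W)=2\sum_h\sgn(h)\wind(W,hp)$.
Hence $\kappa(F)=\pm2$ for one face $F$ of $G_N$, and $\kappa(F)=0$ for all the others.

Let $\omega$ be a cochain on $G_N$ with odd values. As $G_N$ is odd, the integers $(\omega(F)-\kappa(F))/2$ have an even sum.
The second integral cohomology group of a closed non-orientable surface is $\bb{Z}_2$. In other words, every integer function on the faces with an even sum has the form $F\mapsto\eta(F)$ for an integer cochain $\eta$.
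Taking such $\eta$ and setting $\varepsilon=\omega-\kappa-2\eta$, we get an integer cochain $\varepsilon$ on $G_N$ such that $\varepsilon(F)=0$ for every face $F$, and $\varepsilon+\kappa$ is odd on every arc.

It follows that $\varepsilon$ vanishes on closed walks in $X$. Therefore its sum along a walk from $v$ to $hv$ depends only on $h\in N$, and defines a homomorphism from $N$ to $\bb{Z}$. Consequently, for every prime $m$,
\begin{equation}\label{eq-div}
\text{$m$ divides $\varepsilon(W)$ for every closed walk $W$ in $G_{N(m)}$.}
\end{equation}

\smallskip\noindent\emph{Cochains on the cover.}
Nothing chosen so far depends on $m$. Let $m$ be any prime larger than $|\phi(g_1)|$, $10\max|\varepsilon|$ and $2|Y|(|Y||E|+1)$, and let $G=G_{N(m)}$ and $M=N/N(m)$.
The image $x_1$ of $g_1$ in $M$ is non-trivial. Extend it to a basis $x_1,\ldots,x_k$ of $M$ consisting of the images of some $g_1,\ldots,g_k\in Y$.
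For $h\in N$, let $\lambda(h)\in\bb{Z}_m$ be the exponent of $x_1$ in the image of $h$. Choose $d\in\{2,4,\ldots,2(|Y||E|+1)\}$ such that
\begin{equation}\label{eq-levels}
id\not\equiv\lambda(h)\pmod m\qquad\text{for all $i\in\{1,\ldots,k\}$ and $h\in E$.}
\end{equation}
This is possible since each pair $(i,h)$ excludes at most one value. As $kd<m$, Lemma~\ref{lem-ring} gives elements $z_1,\ldots,z_k\in\bb{Z}[M]$.
Writing $z[h]$ for the coefficient in $z$ of the image of $h$, we define
$$\zeta(W)=\sum_{j=1}^k\sum_{h\in N}\sgn(h)\,z_j[h]\;W\cdot h\gamma_{g_j}$$
for every polygon $W$. This function is $N(m)$-invariant, and so it gives an integer cochain on $G$.
All coefficients of $z_1$ are odd and those of $z_2,\ldots,z_k$ are even, and thus $\zeta\equiv\kappa\pmod2$. If $W$ is closed, then using $\sgn(g_j)=-1$ we obtain
$$\zeta(W)=\sum_{h\in N}\sgn(h)\wind(W,hp)\sum_{j=1}^k\bigl(z_j[h]+z_j[hg_j^{-1}]\bigr).$$
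The inner sum is the coefficient of the image of $h$ in $\sum_j(1+x_j)z_j=2x_1^{(k-1)d}$. Hence there is a single $N(m)$-orbit $P\subseteq Np$ such that
\begin{equation}\label{eq-wind}
\zeta(W)=\sum_{y\in P}\pm2\wind(W,y)\qquad\text{for every closed polygon $W$.}
\end{equation}

Next, we claim that
\begin{equation}\label{eq-twenty}
|\zeta(J)|\le20\qquad\text{for every segment $J$ of length at most $\varrho$ between vertices of $X$.}
\end{equation}
Suppose that $J$ meets both $h\gamma_{g_j}$ and $h'\gamma_{g_{j'}}$, where $2\le j<j'$, $z_j[h]\ne0$ and $z_{j'}[h']\ne0$. Then $h^{-1}h'\in E$ and $\lambda(h^{-1}h')=(j'-j)d$, contrary to (\ref{eq-levels}).
Thus only $j=1$ and at most one other index contribute to $\zeta(J)$. For each of these indices, (\ref{eq-two}) shows that $J$ meets at most four of the segments forming the paths $h\gamma_{g_j}$,
and it crosses each of them at most once. Hence $|\zeta(J)|\le4\cdot3+4\cdot2=20$.

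\smallskip\noindent\emph{The coloring.}
The set $P$ projects to one point inside a face of $G$. Let $e$ be an edge of this face, and let
$$\xi=\zeta+\varepsilon/m.$$
Consider a closed walk $W$ in $G$. By (\ref{eq-div}) and since $m$ is odd, $\xi(W)$ is an integer and $\xi(W)\equiv\kappa(W)+\varepsilon(W)\equiv|W|\pmod2$.
Hence condition (a) of Lemma~\ref{lem-minty} holds. To verify (b), let $C$ be a cycle of length $n$ in $G-e$.

Suppose first that $n<150(K+1)$. Then $n\ell\le R$, and $C$ lifts to a cycle $C'$ in $X$. In particular, $\varepsilon(C)=0$.
The cycle $C'$ lies in a disc of diameter $n\ell$, and so it encloses at most one point of $P$. By (\ref{eq-wind}), we have $|\xi(C)|\le2$, which is sufficient when $n\ge6$.
Otherwise, $C'$ bounds a face by Observation~\ref{obs-four}. This face contains no point of $P$ because $e\notin E(C)$, and thus $\xi(C)=0$.

Suppose now that $n\ge150(K+1)$. Split $C$ into $\lceil n/200\rceil$ paths of length at most $200$. Let $W$ be a lift of one of them to $X$, leading from $u$ to $v$.
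Both $W$ and the segment $[u,v]$ lie in the disc of radius $\varrho$ centered at $u$. If this disc is disjoint from $P$, then $|\zeta(W)|=|\zeta([u,v])|\le20$ by (\ref{eq-wind}) and (\ref{eq-twenty}).
Otherwise, $W$ lies in the disc of radius $2\varrho$ centered at a point of $P$. Since $P$ is a single $N(m)$-orbit and $C$ does not repeat edges, the paths of this second kind have at most $K$ edges in total.
By (\ref{eq-twenty}), each of these edges contributes at most $20$ to $|\zeta(C)|$. Therefore,
$$|\xi(C)|\le20\Bigl(\frac{n}{200}+1\Bigr)+20K+\frac{n}{10}=\frac n5+20(K+1)\le\frac n3.$$
By Lemma~\ref{lem-minty}, the graph $G-e$ is $3$-colorable.
\end{proof}

It remains to put the pieces together.

\begin{proof}[Proof of Theorem~\ref{thm-main}]
Let $R=\max\{800(K+1),L\}\cdot\ell$, and let $N$ be the subgroup from Lemma~\ref{lem-base}. For every odd prime $m$, the graph $G_{N(m)}$ is $r$-regular and arc-transitive, and it has no odd cycle of length at most $L$.
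The index $[N:N(m)]$ is a power of $m$, and so this graph is not $3$-colorable by Observation~\ref{obs-odd}.
If $m$ is large enough, then it is $4$-critical by Lemma~\ref{lem-color} and Observation~\ref{obs-oneedge}.
Finally, $N$ has a non-zero homomorphism to $\bb{Z}$, and thus $[N:N(m)]\ge m$ and the orders of these graphs are unbounded.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor-all}]
Watkins~\cite{watkins} proved that the connectivity of a finite connected edge-transitive simple graph equals its minimum degree.
Hence it suffices to find an $r$-regular arc-transitive $4$-critical graph. For $r\ge5$ we use Theorem~\ref{thm-main}, and for $r=3$ we take $K_4$.

For $r=4$, take the graph on $\bb{Z}_{13}$ in which two vertices are adjacent when they differ by $\pm1$ or $\pm5$. Translations and multiplication by $5$ show that it is arc-transitive.
It has no independent set of size five~\cite{greenwood}, and so it is not $3$-colorable. If each $i\in\{0,\ldots,12\}$ is colored by $i\bmod3$, then only the edge between $0$ and $12$ is monochromatic.
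The graph is therefore $4$-critical by Observation~\ref{obs-oneedge}.
\end{proof}

\end{document}
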